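\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\te}{\otimes}
\newcommand{\sExt}{\mathcal{E}xt}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
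\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Effective divisors on moduli spaces of sheaves]{Effective divisors on moduli spaces of sheaves over an arbitrary surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be the moduli space of semistable sheaves of rank $r\geq 2$, fixed determinant, and large second Chern class $c$ on a polarized smooth complex projective surface. We locate the boundary of the effective cone of $M$ in the plane of determinantal classes defined by the polarization. One edge is given by the larger root of the Hilbert polynomial of the sheaves, with an error of $O(\log c/\sqrt c)$. For $r\geq 3$ the other edge is given in the same way by the smaller root. No assumption is made on the surface.

Divisors near the boundary are constructed from Steiner bundles. To rule out all better divisors, we expand a section of a determinant line bundle along a Quot scheme of a curve, and use pencils on the curve to constrain the exponents of its leading term.
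\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The cone of effective divisors is one of the first things one needs to know about the birational geometry of a moduli space. For moduli spaces of sheaves on surfaces, its computation has so far depended on special features of the surface.

On $\PP^2$, Huizenga used Steiner bundles to find the effective cone of the Hilbert scheme of $n$ points for most $n$ \cite{H1}, and later treated all $n$ \cite{H2}. Coskun, Huizenga and Woolf extended the answer to every rank \cite{CHW}, and Ryan obtained partial results on $\PP^1\times\PP^1$ \cite{Ryan}. The cones are also known for K3 and abelian surfaces, by work of Bayer and Macr\`i \cite{BM} and Yoshioka \cite{Y}. These solutions rest on exceptional bundles or on hyperk\"ahler geometry. For an arbitrary surface, Coskun and Huizenga \cite{CH} studied the \emph{nef} cone when the discriminant is large. Here we treat the effective cone in the same generality.

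\subsection{Determinantal classes}
Fix a smooth complex projective surface $X$, an ample divisor $H$, an integer $r\geq2$, and a line bundle $\xi$. Let $M=M(c)$ be the moduli space of $H$-Gieseker semistable sheaves $E$ of rank $r$, determinant $\xi$, and second Chern class $c\gg0$. Implied constants may depend on $X,H,r,\xi$, but not on $c$.

The line bundles $\det R\Gamma(E(tH))^{-1}$ define classes
$$\lambda_t=\lambda_0+t\mu\in N^1(M),$$
where $\mu$ is the nef and big Donaldson class. We allow $t$ to be real. When $X$ is regular of Picard rank one, these classes are expected to span $N^1(M)$, and for $r=2$ this is a theorem of Li \cite{Li}; see \cite[\S2]{CH}.

\begin{question}
For which $t$ is $\lambda_t$, or $-\lambda_t$, pseudoeffective?
\end{question}

Since $\mu$ is big, there are numbers $t_+$ and $t_-$ such that $\lambda_t$ is pseudoeffective exactly when $t\geq t_+$, and $-\lambda_t$ is pseudoeffective exactly when $t\leq t_-$. Let $P(t)=\chi(E(tH))$ be the Hilbert polynomial, with roots $\tau_-<\tau_+$.

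\begin{theorem}\label{main}
On every polarized surface and in every rank $r\geq2$,
$$t_+=\tau_++O\!\left(\frac{\log c}{\sqrt c}\right)
=\sqrt{\frac{2c}{rH^2}}+\frac{H\cdot(rK_X-2\xi)}{2rH^2}+O\!\left(\frac{\log c}{\sqrt c}\right).$$
If $r\geq 3$, then also $t_-=\tau_-+O(\log c/\sqrt c)$.
\end{theorem}

The second statement excludes rank two because the sheaves which are not locally free then form a divisor. This divisor is contracted by the map to the Uhlenbeck space, and spans the other edge when $N^1(M)$ has rank two.

\begin{example}
Let $X\subset\PP^3$ be any smooth surface of degree $e$, let $\xi=\OO_X$, and let $r\geq3$. Then
$$t_\pm=\frac{e-4}{2}\pm\sqrt{\frac{2c}{re}}+O\!\left(\frac{\log c}{\sqrt c}\right).$$
\end{example}

\subsection{Higher rank interpolation}
Call a sheaf \emph{acyclic} if all of its cohomology vanishes. The interpolation problem of \cite{H1,CHW} asks for a sheaf $F$ of least slope such that $E\te F$ is acyclic for general $E\in M$. The sheaves $E$ for which acyclicity fails then form a divisor.

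\begin{theorem}\label{existence}
There is a torsion-free sheaf $F$ with $c_1(F)=\rk(F)\,tH$ and $t=\tau_++O(1/\sqrt c)$ such that $E\te F$ is acyclic for general $E\in M$. The class $\rk(F)\lambda_t$ is effective.
\end{theorem}

We obtain $F$ by pulling back a Steiner bundle along a finite map $X\to\PP^2$ and modifying it at points. As in \cite{H1}, most of the conditions are placed on a nodal rational plane curve, where Huizenga's restriction theorem applies.

\subsection{A vanishing theorem}
The harder half of Theorem \ref{main} concerns all effective divisors, whether or not they come from interpolation.

\begin{theorem}\label{vanishing}
There is a constant $A$ such that, for $c\gg0$, the class $\lambda_t$ is not big whenever $P(t)\leq -A\log c$.
\end{theorem}

On $\PP^2$ such bounds come from covering families of rational curves, which need not exist on $M$ in general. We instead take the leading term of a section along the locus of sheaves that are singular at $n$ points of a curve $C\in|H|$, where $n=c-O(1)$. The normal bundle of this locus has coordinates consisting of $rn$ points of $C$, each carrying a scalar. We study an extreme monomial in the scalars. Its coefficient has zeros and poles along the diagonals of $C^{rn}$, with orders controlled by the exponents. If $C$ has genus $g$, then letting $g+1$ points with consecutive exponents move in a pencil gives an inequality among the exponents. The sum of these inequalities reproduces the Riemann--Roch formula, including its canonical term.

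Several ingredients have precedents. Cavey \cite{Cavey} bounded effective cones of Hilbert schemes of toric surfaces using leading terms of polynomials that vanish on diagonals. Our coordinates are a version, over a curve of any genus, of the chainsaw quiver of Finkelberg and Rybnikov \cite{FR}. The orders along the diagonals follow the pattern of the fermionic formula for functions on zastava spaces \cite{BF}.

\subsection{Structure of the paper}
Section \ref{seq} proves an elementary inequality and involves no geometry. Section \ref{prelim} recalls facts about moduli spaces and reduces Theorem \ref{main} to Theorems \ref{existence} and \ref{vanishing}. We prove Theorem \ref{existence} in Section \ref{interp}, and Theorem \ref{vanishing} in Sections \ref{boundary} and \ref{chains}. Section \ref{summary} describes what remains open.

\section{An inequality for monotone functions}\label{seq}

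The reader may prefer to postpone this section until its hypothesis appears in Section \ref{chains}. Fix integers $r\geq2$, $g\geq1$, $\nu\geq1$, and a number $B$. Implied constants in this section depend only on these four numbers. For $a\in\Z/r$, put $\delta_a=1$ if $a=0$ and $\delta_a=0$ otherwise.

Let $k$ be a large integer. Suppose we are given numbers $\nu_a$, for $a\in\Z/r$, and a number $\chi_0$, with
$$|\nu_a|\leq B,\qquad \sum_a\nu_a=\nu,\qquad |\chi_0-\nu k|\leq B.$$
Define $\chi_s=\chi_{s-1}-\nu_{-s}$ for $s\geq1$, and put $\Lambda=\sum_{0\leq s<rk}\chi_s$.

\begin{proposition}\label{monotone}
For $a\in\Z/r$, let $p_a:(0,n]\to[0,Bk^3]$ be nondecreasing, and put $S_a(x)=\int_0^xp_a$. Suppose that
\begin{equation}\label{basic}
\begin{split}
2S_a(x)-S_{a+1}(y)-S_{a-1}(z)&+\delta_az-\delta_{a+1}y\\
&\leq \delta_a\chi_0+6g\bigl(p_a(x)-p_a(x-g)\bigr)
\end{split}
\end{equation}
whenever $x\in(g,n]$, $y,z\in[0,n]$, and $y+z-2x+\nu_a\geq0$. Then $n\leq\Lambda+O(\log k)$.
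\end{proposition}

\begin{proof}
For $g<b\leq\nu k/4$ and $0\leq\theta\leq\nu/(2r)$, put $x_{-1}=0$ and
$$x_s=b+\theta(rk-s)+\sum_{0\leq i<s}\chi_i\qquad(0\leq s\leq 3rk/2).$$
Since $\chi_s=\nu(k-s/r)+O(1)$, we have
$$x_s=\Lambda+b-\frac{\nu}{2r}(s-rk)^2+O(|s-rk|).$$
Choose a constant $C_0$ such that $x_s$ and $x_s-g$ lie in $[\Lambda+b-C_0d^2,\Lambda+b+C_0]$ whenever $d\geq1$ and $|s-rk|\leq d$. Call $b$ \emph{allowable} if in addition $\Lambda+b+C_0\leq n$. For allowable $b$, we have $g<x_s\leq n$ for all $s\geq0$.

\emph{Step 1: summation.} Apply \eqref{basic} with $a=-s$ and $(y,x,z)=(x_{s-1},x_s,x_{s+1})$. The quantity $y+z-2x+\nu_a$ is zero for $s\geq1$, and is at least $\nu k/4-O(1)$ for $s=0$. Put
\begin{align*}
\epsilon_s&=p_{-s}(x_s)-p_{-s}(x_s-g),\qquad R=\sum_{s\geq0}\epsilon_s,\\
Z_s&=S_{-s-1}(x_{s+1})-S_{-s}(x_s)-\delta_sx_s.
\end{align*}
As $\chi_{s+r}=\chi_s-\nu$, the inequality reads
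$$Z_s\geq Z_{s-1}-\delta_s(\nu s/r+\theta)-6g\epsilon_s.$$
Since $Z_{-1}\geq0$, we obtain
$$Z_s\geq-\nu j(j+1)/2-\theta(j+1)-6gR,\qquad j=\lfloor s/r\rfloor.$$

Sum this over $e\leq s<e+r$. Write $J=\lceil e/r\rceil$ and $h=\chi_{rJ}+\dots+\chi_{rJ+r-1}$. Then
\begin{align*}
x_{rJ}&=b+\theta r(k-J)+Jh+r\nu J(J+1)/2,\\
x_{e+r}-x_e&=h+(rJ-e)\nu-r\theta,
\end{align*}
and the sum becomes
$$\int_{x_e}^{x_{e+r}}(p_{-e}-J)\geq b+\theta(rk-e-r)-6grR.$$
Put $u_a=p_a-k$, extended by $-k$ to $x\leq0$. Both $J-k$ and $x_{e+r}-x_e$ are $O(1+|e-rk|)$, so
\begin{equation}\label{star}
\int_{x_e}^{x_{e+r}}u_{-e}\geq b-O\bigl(1+(e-rk)^2+R\bigr).
\end{equation}
These integrals are oriented, and $x_{e+r}-x_e=\nu(rk-e)+O(1)$.

\emph{Step 2: the choice of $\theta$.} Define
\begin{align*}
U(b)&=\max_a\max\{0,u_a(\Lambda+b+C_0)\},\\
w(d)&=\max_a\max\{0,-u_a(\Lambda+b-C_0d^2)\},\\
Q&=\sum_d\frac{U(b)+w(d)}d,
\end{align*}
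where the sum runs over the powers of two with $1\leq d\leq 2rk$.

Consider the indices $s$ with $d/2<|s-rk|\leq d$. As $\theta$ varies, each $x_s$ sweeps out an interval of length comparable to $d$. A point lies in $O(1)$ of these intervals, because for large $d$ consecutive $x_s$ are spaced at a distance comparable to $d$. The integral of $u_a(x)-u_a(x-g)$ over their union is at most $g(U(b)+w(d))$. Thus the average over $\theta$ of the sum of these $\epsilon_s$ is $O((U(b)+w(d))/d)$. Also $\epsilon_{rk}\leq U(b)+w(1)$. We may therefore fix $\theta$ so that $R=O(Q)$.

\emph{Step 3: a bound for $Q$.} We claim that
\begin{equation}\label{wbound}
w(d)=O(d+Q/d)\qquad(d\geq1).
\end{equation}
Apply \eqref{star} to $r$ consecutive values of $e$ near $rk-C_1d$, with the constant $C_1$ so large that $x_e<x_{e+r}\leq\Lambda+b-C_0d^2$. Monotonicity of the $u_a$ gives the claim. If some of these $e$ are negative, then $k=O(d)$, and we use $w(d)\leq k$ instead.

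Split the sum defining $Q$ at a number $d_0$. As $w$ is nondecreasing, \eqref{wbound} gives
$$Q=O\bigl(U(b)+d_0+Q/d_0+\log k\bigr).$$
Taking $d_0$ to be a large constant, we conclude that $Q=O(U(b)+\log k)$.

\emph{Step 4: conclusion.} For $e=rk$, the integral in \eqref{star} is $O(U(b)+w(r))$. Hence every allowable $b$ satisfies
\begin{equation}\label{apex}
b=O(U(b)+\log k).
\end{equation}
Next apply \eqref{star} for $rk+d\leq e<rk+d+r$, with $d$ large. Now $x_{e+r}<x_e$, and we get $u_{-e}(x_{e+r})\leq O(d+Q/d)$. Taking $d$ to be a large constant, we find a constant $\beta$ such that
\begin{equation}\label{halve}
U(b-\beta)\leq\tfrac12U(b)+O(\log k).
\end{equation}

Suppose $b_0=A'\log k$ is allowable, with $A'$ a large constant. We have $U(b_0)\leq Bk^3$. Applying \eqref{halve} $\lceil3\log_2k\rceil$ times gives an allowable $b\geq b_0/2$ with $U(b)=O(\log k)$. This contradicts \eqref{apex}. Thus $b_0$ is not allowable, which means that $n<\Lambda+b_0+C_0$.
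\end{proof}

\section{Preliminary facts on moduli spaces of sheaves}\label{prelim}

A slope-stable sheaf $E$ is \emph{good} if the traceless part of $\Ext^2(E,E)$ vanishes. At such a point $M(c)$ is smooth, of dimension $2rc$ plus a constant independent of $c$. We use the following results of O'Grady \cite{OG}, \cite[Chapter 9]{HL}. For $c\gg0$, the space $M(c)$ is normal and irreducible, and its general point is a good vector bundle. For $r\geq3$, the complement of the locus of slope-stable vector bundles has codimension at least two.

\subsection{Determinant line bundles}
The class $\lambda_t$ is a $\Q$-line bundle for rational $t$. For integral $t$, it pulls back to $\det R\Gamma(\cE(tH))^{-1}$ on the base of any family $\cE$ whose determinant is pulled back from $\xi$; see \cite[Chapter 8]{HL}. Tensoring such a family with a sheaf of finite length gives a trivial determinant line bundle.

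Suppose the class of a torsion-free sheaf $F$ in $K(X)$ is a combination of classes of the $\OO_X(iH)$ and of points, and that $c_1(F)=\rk(F)tH$. Then $\det R\Gamma(\cE\te F)^{-1}$ has class $\rk(F)\lambda_t$. If $H^2(E\te F)=0$ for all $E\in M$ and $E\te F$ is acyclic for some stable $E$, then the canonical section of this line bundle is nonzero.

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorems \ref{existence} and \ref{vanishing}]
The class $\lambda_t$ is big exactly when $t>t_+$, and $P'(\tau_+)$ is comparable to $\sqrt c$. The two theorems therefore give the estimate for $t_+$. The formula for $\tau_+$ follows from Riemann--Roch.

For $r\geq3$, the map $E\mapsto E^\vee\te K_X$ is an isomorphism in codimension one from $M$ to another such moduli space. By Serre duality, it pulls $\lambda_t$ back to $-\lambda_{-t}$ and changes $P(t)$ to $P(-t)$. It preserves bigness, so the estimate for $t_-$ follows.
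\end{proof}

Replacing $H$ by a multiple only rescales $t$. From now on $H$ is very ample, its smooth members have genus $g\geq2$, and $\nu=H^2$. We write $E(t)$ for $E(tH)$.

\subsection{Pencils on a curve}
The next lemma uses the moving curves of \cite[\S6.2]{H1}.

\begin{lemma}\label{pencil}
Let $C$ be a smooth curve of genus $g$. If a nonzero section of $A_1\boxtimes\dots\boxtimes A_{g+1}$ on $C^{g+1}$ vanishes to order at least $\omega$ along every diagonal $x_i=x_j$, then $\deg A_i\geq2g\omega$ for some $i$.
\end{lemma}

\begin{proof}
A general divisor of degree $g+1$ moves in a pencil. The resulting moving curve in $C^{[g+1]}$ meets the locus of divisors containing a fixed point once. By Riemann--Hurwitz, it meets the nonreduced locus $4g$ times. Subtract $\omega$ times the diagonals from the divisor of the section, push forward to $C^{[g+1]}$, and intersect with this curve. We get $g!\sum\deg A_i\geq2g\omega\,(g+1)!$.
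\end{proof}

\section{Interpolation for Steiner bundles on $X$}\label{interp}

We need two known results.

\begin{theorem}[Huizenga {\cite[Theorem 4.1]{H1}}]\label{steiner}
Let $1\leq d\leq s$, let $\kappa$ be sufficiently large, and let $G$ be given by a general resolution
$$0\to\OO_{\PP^2}(-1)^{\kappa s}\to\OO_{\PP^2}^{\kappa(s+d)}\to G\to0.$$
For a general map $f:\PP^1\to\PP^2$ of degree $d$, we have $f^*G\cong\OO_{\PP^1}(s)^{\kappa d}$.
\end{theorem}

\begin{theorem}[Faltings \cite{F}]\label{faltings}
If $V$ is a semistable bundle on a smooth projective curve, there is a nonzero bundle $B$ such that $V\te B$ is acyclic.
\end{theorem}

By a \emph{modification} of a sheaf we mean a subsheaf of finite colength. If $B$ and $V$ are bundles of equal rank on a curve and $B^\vee\te V$ is globally generated, then a general map makes $B$ a modification of $V$. Its cokernel avoids any given finite set.

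\begin{proof}[Proof of Theorem \ref{existence}]
Fix a slope-stable bundle $E_0$ of rank $r$ and determinant $\xi$. After replacing $H$ by a multiple, its restriction to a general curve in $|H|$ is semistable \cite{MR}. Let $\pi:X\to\PP^2$ be the finite flat map of degree $\nu$ given by a general net in $|H|$. Every modification of $E_0$ is slope-stable. We construct $F$ together with a modification $E$ of any prescribed large colength.

\emph{Step 1: two integral slopes.} Choose a general line $\ell$ and points $q\notin\ell$ and $q',q''\in\ell$. Put
$$C=\pi^{-1}\ell,\qquad \cI_1=I_q(1),\qquad \cI_2=I_{\{q,q',q''\}}(2).$$
Each $\cI_i$ is the cokernel of an injection $\OO(-1)^i\to\OO^{i+1}$, and $\cI_2/\cI_1=\OO_\ell$.

Choose a bundle $B$ on $C$, of rank $\rho$ say, with $E_0|_C\te B$ acyclic. Fix $j\gg0$. Then $E_0\te\pi^*\cI_1(j)$ has no higher cohomology, $\pi_*E_0(j)$ is globally generated, and $B$ is a modification of $\OO_C(j)^\rho$ at points not lying over $q'$ or $q''$.

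A general length one quotient of $E_0$ imposes one condition on any nonzero space of sections. Hence there is a modification $E_1\subset E_0$ at general points such that $E_1\te\pi^*\cI_1(j)$ is acyclic. Let $F_2\subset\pi^*\cI_2(j)^\rho$ be the preimage of $B$. It is an extension of $B$ by $\pi^*\cI_1(j)^\rho$, so $E_1\te F_2$ is also acyclic.

\emph{Step 2: the slopes between them.} Let $d\leq s\leq2d$, and take $G$ as in Theorem \ref{steiner}, with $\kappa$ large and divisible. It specializes to
$$\cI_1^{\oplus\kappa(2d-s)}\oplus\cI_2^{\oplus\kappa(s-d)}.$$
The finite quotients defining the copies of $F_2$ are supported where the pullback of this sheaf is locally free, so they deform with it. By semicontinuity, there is a modification $F'\subset\pi^*G(j)$ with $E_1\te F'$ acyclic. Its cokernel has length $O(\rk G)$ and is supported in a fixed finite set.

\emph{Step 3: a rational curve.} Let $f$ be a general map of degree $d$, and let $Z$ be the set of nodes of its image $\Gamma$. Then $\pi^{-1}\Gamma$ is reduced and avoids the singular points of $E_1$ and $F'$. We have
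$$0\to\OO_{\PP^2}\to I_Z(d)\to f_*\OO_{\PP^1}(3d-2)\to0.$$
Pulling back and tensoring with $E_1$ gives
$$0\to E_1\to E_1\te\pi^*I_Z(d)\to\cA\to0,$$
where $\pi_*\cA=f_*\cB$ and $\cB=f^*\pi_*E_0\te\OO_{\PP^1}(3d-2)$.

By the choice of $j$, we have $H^1(\cB(s+jd))=0$. Kill the sections of $\cB(s+jd)$ one at a time, using length one quotients of $\cA$ at general points of components of $\pi^{-1}\Gamma$. This gives a modification $\cA'\subset\cA$ with $\pi_*\cA'=f_*\cB'$ and $\cB'(s+jd)$ acyclic. By Theorem \ref{steiner} and the projection formula, $\cA'\te F'$ is acyclic.

Let $E_2(d)$ be the preimage of $\cA'$. Then $E_2(d)\te F'$ is acyclic. The colength of $E_2$ in $E_1$ is
$$n(d,s)=r\nu\binom{d-1}2+d\deg\pi_*E_0+r\nu(3d-1+s+jd).$$

\emph{Step 4: adjusting the colength.} Fix another general curve $C'\in|H|$. We may assume that it avoids the singular points of $E_2$ and $F'$. Put
$$n'(d,s)=n(d,s)+\deg E_0(d+1)|_{C'}.$$
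The differences $n'(d,s+1)-n'(d,s)$ and $n'(d+1,d+1)-n'(d,2d)$ are constants. Fix an interval $I\subset\Z$ longer than both. Then every large integer has the form $n'(d,s)-i$ with $i\in I$.

For each $i\in I$, choose a semistable bundle $V_i$ on $C'$ of rank $r$ and degree $i$, and a bundle $B_i$ with $V_i\te B_i$ acyclic. After twisting, which translates $I$, we may assume that every $B_i^\vee$ is globally generated. For $d\gg0$, the bundle $V_i$ is a modification of $E_2(d+1)|_{C'}$. A direct sum of copies of $B_i$ is a modification of the globally generated bundle $F'|_{C'}$. We arrange that the two cokernels have disjoint supports.

Let $E(d+1)\subset E_2(d+1)$ and $F''\subset F'$ be the preimages, and put $F=F''(d+1)$. The sequence
$$0\to E_2(d)\te F'\to E\te F\to\bigoplus V_i\te B_i\to0$$
shows that $E\te F$ is acyclic. The colength of $E$ in $E_1$ is $n'(d,s)-i$, so every $c\gg0$ occurs.

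The slope of $F$ is $tH$ with $t=d+1+j+s/d$. Since $1\leq s/d\leq2$ and $F''$ has colength $O(\rk G)$ in $\pi^*G(j)$, Riemann--Roch gives
$$0=\chi(E\te F)/\rk F=P(t)+O(1).$$
Thus $t=\tau_++O(1/\sqrt c)$. Finally, for every $E'\in M$, the group $H^2(E'\te F)$ is a quotient of a sum of copies of $H^2(E'(d+1+j))$, which vanishes by semistability. So $\rk(F)\lambda_t$ is effective.
\end{proof}

\section{Leading terms along the boundary}\label{boundary}

We turn to Theorem \ref{vanishing}. In this section and the next, $t>0$ is a rational number comparable to $\sqrt c$, and $k=\lfloor t\rfloor$. We assume there is a nonzero section
$$\sigma\in H^0(M,m\lambda_t),$$
with $m$ even and sufficiently divisible. Implied constants are independent of $m$ and $\sigma$. Fix a smooth curve $C\in|H|$, and put $N=\OO_C(H)$.

\subsection{Two colliding points}
Let $G$ be a vector bundle on a smooth variety $Y$, and let $\widetilde Y$ be the variety of lines in the fibers of $G^\vee$. Let $G^{[2]}$ be the bundle on $Y^{[2]}$ with fibers $H^0(G|_Z)$. Two covectors $\psi_1,\psi_2\in G^\vee$ at distinct points of $Y$ determine a point of $(G^{[2]})^\vee$.

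\begin{lemma}\label{collision}
Let $f$ be a rational section of $\operatorname{Sym}^wG^{[2]}$ which is regular at the general nonreduced scheme. Write $f=\sum f_{\alpha\beta}$ according to bidegree in $(\psi_1,\psi_2)$. Suppose $f_{\alpha\beta}=0$ unless $\alpha,\beta\geq e$. Then each $f_{\alpha\beta}$, viewed as a rational section of a line bundle on $\widetilde Y\times\widetilde Y$, has order at least $2e$ along the diagonal.
\end{lemma}

\begin{proof}
Choose a local generator $\hat\psi$ of the tautological line bundle on $\widetilde Y$, and substitute $\psi_1=z\hat\psi_1$ and $\psi_2=\hat\psi_2$. The value of the functional $\psi_1+\psi_2$ on any local section of $G$ vanishes along
$$(\text{diagonal})\times\{-1\}\subset\widetilde Y^2\times\C^*.$$
Local sections of $G$ generate $G^{[2]}$. So on the blowup of this locus, the functional vanishes at the general point of the exceptional divisor, and $f$ has order at least $w$ there.

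Now $z^{-e}f$ is a polynomial in $z$ of degree at most $w-2e$. Write it as $\sum_{l\leq w-2e}h_l(z+1)^l$. Each $h_l$ has order at least $w-l\geq2e$ along the diagonal. The $f_{\alpha\beta}$ are linear combinations of the $h_l$.
\end{proof}

\begin{remark}\label{lex}
Suppose a polynomial is symmetric in a set of covectors $\psi_i$, and let $(w_i)$ be its lexicographically largest multidegree. Then the $w_i$ are nonincreasing. For $i<j$, retain only the terms with the same degrees in the other variables and total degree $w_i+w_j$ in $(\psi_i,\psi_j)$. By maximality and symmetry, these terms have degree at most $w_i$ in each of $\psi_i$ and $\psi_j$. So the hypothesis on bidegrees in the lemma holds with $e=\min(w_i,w_j)$.
\end{remark}

\subsection{Reduction to a curve}
Let $V$ be a rank $r$ bundle on $C$. Consider the Quot scheme of length $n$ quotients $V\to T$, and denote the kernel by $V_1$. Let $\cN(V)$ be the total space of the vector bundle on this scheme with fibers
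$$\Ext^1_C(T\te N^{-1},V_1).$$
Let $\cL$ be the line bundle $(\det H^0(T\te N^t))^m$, interpreted as
$$(\det H^0(T))^{m-mt}\te(\det H^0(T\te N))^{mt}.$$

\begin{proposition}\label{leading}
There is a constant $c'$ with the following property. Put $n=c-c'$. For some slope-stable bundle $E_0\in M(c')$, the line bundle $\cL$ has a nonzero section on $\cN(E_0|_C)$ which is homogeneous on the fibers, of degree $v=O(mnk)$.
\end{proposition}

The section will be the leading term of $\sigma$ along a subvariety. Most of the proof is needed to bound its degree.

\begin{proof}
We begin with two observations. Let $E'$ be a good vector bundle, and let $E=\ker(E'\to T)$, where $T$ is a quotient of finite length.

First, $E$ is good. The traceless endomorphism sheaves of $E$ and $E'$ differ in finite length, so both have vanishing $H^2$. Hence $T_EM\to H^0(\sExt^1(E,E))$ is surjective.

Second, the map sending the pair $(E',E'\to T)$ to $E$ is injective on tangent spaces. Indeed, a trivial first order deformation of $E$ forces a trivial deformation of $E'=E^{\vee\vee}$, and $\Hom(E,E')=\C$.

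\emph{Step 1: singular points anywhere on $X$.} Fix $c''$ for which good bundles exist, and let $E'$ vary in a small open set of such bundles in $M(c'')$. Put
$$n_0=c-c'',\qquad Y=\PP(E'),\qquad G=T_{Y/X}\te K_X,$$
where $\PP(E')$ parameterizes rank one quotients. Consider the length $n_0$ subschemes $Z\subset Y$ which embed in $X$ and are reduced apart from at most one double point. Each gives a quotient $T=\OO_Y(1)|_Z$ of $E'$. The kernels form a smooth family $\Sigma$ immersed in $M$, of codimension $(r-1)n_0$.

The composite
$$T_EM\to H^0(\sExt^1(E,E'))=\Ext^2(T,E')$$
kills $T_E\Sigma$, and its image is the kernel of $\Ext^2(T,E')\to\Ext^2(T,T)$. Comparing dimensions and using Serre duality and the Euler sequence, we find that the conormal space of $\Sigma$ is
$$\coker\bigl(\Hom(T,T\te K_X)\to\Hom(E',T\te K_X)\bigr)=H^0(G|_Z).$$

Take the leading term of $\sigma$ along $\Sigma$, and fix a general $E'$. We obtain a nonzero symmetric polynomial $f$ in covectors $\psi_1,\dots,\psi_{n_0}\in G^\vee$, with values in the exterior product of the line bundles $\OO_Y(m)\te\OO_X(mt)$. It is regular over all of $Y^{n_0}$, since two points have the same image in $X$ only in codimension two.

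Let $f_w$ be the component of lexicographically largest multidegree $w_1\geq\dots\geq w_{n_0}$. It is a section of a line bundle on $\widetilde Y^{n_0}$. By Lemma \ref{collision} and Remark \ref{lex}, it vanishes to order at least $2\min(w_i,w_j)$ on the $(i,j)$ diagonal.

\emph{Step 2: only boundedly many $w_i$ are large.} Let $D$ be very ample on $\widetilde Y$, and let $d=\dim\widetilde Y$. Put $l=b^dD^d$, where $b$ is a constant to be chosen. For $i>l$, fix general values of all variables except the $i$th. We obtain a divisor on $\widetilde Y$ of $D$-degree $O(mk+w_i)$, with multiplicity at least $2w_i$ at $l$ general points.

Specialize these points to a transverse intersection of $d$ members of $|bD|$. Intersecting the limiting divisor with $d-1$ general members of $|bD|$ through the points gives
$$2w_ib^dD^d\leq b^{d-1}\,O(mk+w_i).$$
Fix $b$ large. Then $w_i=O(mk)$ for all $i>l$. Put $c'=c''+l$, so that $n=n_0-l$.

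In each of the last $n$ variables, $f_w$ is a section of a line bundle of $D$-degree $O(mk)$. So its multiplicity along the locus where all these variables lie over $C$ is $O(mnk)$.

\emph{Step 3: singular points on $C$.} Take a general $E\in\Sigma$ whose last $n$ singular points lie on $C$. At each singular point, choose local coordinates $(x,y)$, with $C=\{y=0\}$ for the last $n$ points. Locally $E$ is the cokernel of $(x,y,0,\dots,0):\OO\to\OO^{r+1}$. Its versal deformation is the cokernel of
$$(x-x_i,\ y-y_i,\ \psi_i),\qquad\psi_i\in\C^{r-1}.$$
By the first observation, the $x_i,y_i,\psi_i$ are part of a coordinate system on $M$. The locus $\Sigma$ is cut out by all the $\psi_i$. Let
$$\Sigma'=\{\psi_i=0,\ y_i=0\ \text{ for all } i>l\}.$$
By Step 2, the Taylor series of $\sigma$ contains a monomial of degree $O(mnk)$ in the equations of $\Sigma'$. Thus $\sigma$ has multiplicity $v=O(mnk)$ along $\Sigma'$.

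A general point of $\Sigma'$ is the kernel of $E_0\to T$, where $E_0\in M(c')$ is a good bundle and $T$ is a length $n$ quotient of $V=E_0|_C$. Enlarge $\Sigma'$ to the smooth family of all such kernels, with $T$ varying in the whole Quot scheme. This family is immersed in $M$ with codimension $rn$. For each of its members we have
$$0\to T\te N^{-1}\to E|_C\to V_1\to0.$$
Since $E$ has projective dimension at most one, the composite
$$T_EM\to H^0(\sExt^1_X(E,V_1))=H^0(\sExt^1_C(E|_C,V_1))\to\Ext^1_C(T\te N^{-1},V_1)$$
is surjective. It kills $T_E\Sigma'$, because the subsheaf $T\te N^{-1}$ deforms along $\Sigma'$. Its target has dimension $rn$, so this target is the normal space of $\Sigma'$. For fixed $E_0$, the line bundle $m\lambda_t$ restricts to $\cL$. The leading term of $\sigma$ along $\Sigma'$, at a general $E_0$, is the required section.
\end{proof}

\section{Chains of sheaves on a curve}\label{chains}

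Keep $E_0$, $n$, and $v$ from Proposition \ref{leading}. Since $E_0$ lies in a bounded family, $E_0|_C\te N^j$ is globally generated for a fixed $j$. By taking general sections of successive quotients, we can filter $E_0|_C$ so that the first $r-1$ graded pieces are any prescribed line bundles $N^{-i}$ with $i\geq j$. After reordering, we find that $E_0|_C$ degenerates to a bundle
$$V=L_1\oplus\dots\oplus L_r,\qquad \deg L_a=O(1),\qquad \deg L_{a+1}-\deg L_a\geq2g\quad(a<r).$$
Put $L_{r+1}=L_1\te N$ and $\nu_a=\deg L_{a+1}-\deg L_a$ for $1\leq a\leq r$. Then $\sum\nu_a=\nu$.

By semicontinuity on the relative Quot scheme, $\cL$ has a nonzero section of degree $v$ on $\cN(V)$. Filter $V$ by the subbundles $V_{>a}=\bigoplus_{b>a}L_b$. The automorphisms of $V$ which preserve the filtration and act trivially on the graded pieces form a unipotent group. We may therefore choose the section to be invariant under this group, and we call it $\sigma_V$.

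Any filtered bundle with these graded pieces splits, also locally in families, because $\Ext^1(L_a,L_b)=0$ for $a<b$. By invariance, $\sigma_V$ is defined for such a bundle without a choice of splitting.

\subsection{Coordinates on $\cN(V)$}

\begin{definition}
A \emph{chain} consists of length $n$ sheaves $T_1,\dots,T_r$ on $C$, together with exact sequences and maps
$$0\to L_a\to F_a\xrightarrow{\rho_a}T_{a-1}\to0,\qquad\phi_a:F_a\to T_a\qquad(1\leq a\leq r),$$
where $T_0=T_r\te N^{-1}$. We associate to it the sheaves
\begin{gather*}
\cF=\Bigl\{(f_a)\in\bigoplus F_a:\phi_af_a=\rho_{a+1}f_{a+1}\text{ for }a<r\Bigr\},\\
V'=\{f\in\cF:\rho_1f_1=0\},\qquad W=\{f\in\cF:\phi_rf_r=0\}.
\end{gather*}
The chain is \emph{admissible} if $V'\to T_r$ is surjective.
\end{definition}

The conditions $f_1=\dots=f_a=0$ filter $V'$ with graded pieces $L_a$, so $V'\cong V$. For an admissible chain, $W$ is an extension of $T_r\te N^{-1}$ by $\ker(V'\to T_r)$. Thus $\sigma_V$ defines a regular section of $(\det H^0(T_r\te N^t))^m$ on the base of every flat family of admissible chains.

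From now on we read indices $a$ modulo $r$ where appropriate. In particular $\delta_r=1$. Take effective divisors $D_a$ of degree $n$ with $D_a\cap D_{a-1}=\emptyset$. Put $T_a=L_a|_{D_a}$, and choose the extensions $F_a$ arbitrarily. The restriction $L_a\to T_a$ extends uniquely to a map $\phi_a$, and the resulting chain is admissible. The class of $F_{a+1}$ lies in
$$\Ext^1(T_a,L_{a+1})=H^0(G_a|_{D_a})^\vee,\qquad G_a=K_C\te L_a\te L_{a+1}^{-1}.$$

If the $D_a$ consist of $rn$ distinct points $x_i$, we say that $i$ has \emph{type} $a(i)=a$ when $x_i\in D_a$. The extension classes then amount to covectors $\psi_i\in G_{a(i)}^\vee|_{x_i}$. In these coordinates, $\sigma_V$ becomes a polynomial
$$f=\sum_ef_e\prod_i\psi_i^{e_i},$$
symmetric in the points of each type. Here $f_e$ is a section, away from the diagonals of $C^{rn}$, of the exterior product of the line bundles
$$G_{a(i)}^{e_i}\te(L_r\te N^t)^{m\delta_{a(i)}}.$$
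Rescaling $\rho_1$ rescales the classes of $F_1$ and $W$ equally. So $f$ is homogeneous of degree $v$ in the variables of type $r$.

\begin{lemma}
The polynomial $f$ is nonzero.
\end{lemma}

\begin{proof}
It suffices to show that these chains, with all splittings of $V'$, fill an open subset of the irreducible variety $\cN(V)$. Start with a chain with all $\psi_i\neq0$, so that the $F_a$ are line bundles. The subsheaves
$$W_a=\{f\in W:f_b=0\text{ for }b>a\}$$
form a flag, with graded pieces $\ker\phi_a=L_a(D_{a-1}-D_a)$. The degrees of these pieces increase by at least $2g$ at each step. The obstruction groups $\Ext^1(\ker\phi_a,\ker\phi_b)$, for $a<b$, therefore vanish. So the flag extends over any small deformation of $W$.

At a nearby point of $\cN(V)$, form the pushout $\cF=V\oplus_{V_1}W$, and set
$$F_a=\cF/(V_{>a}\oplus W_{a-1}),\qquad T_a=\cF/(V_{>a}\oplus W_a).$$
This is a flat family of chains. It induces the given points of $\cN(V)$, and it recovers the original chain at the original point. The supports of $T_1,\dots,T_r$ remain reduced and disjoint, and the $\phi_a$ are surjective. So the nearby chains have the required form.
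\end{proof}

\subsection{Orders along the diagonals}
Let $e=(e_i)$ be the lexicographically largest exponent with $f_e\neq0$. For $i\neq j$, define $\omega_{ij}$ to be the sum of those of the following terms which apply:
$$\begin{array}{ll}
2\min(e_i,e_j)+m\delta_{a(i)}&\text{if }a(j)=a(i),\\[2pt]
-\min(e_i,e_j+m\delta_{a(j)})&\text{if }a(j)=a(i)+1,\\[2pt]
-\min(e_j,e_i+m\delta_{a(i)})&\text{if }a(j)=a(i)-1.
\end{array}$$
When $r=2$, the last two terms occur together.

\begin{lemma}\label{orders}
The order of $f_e$ along $x_i=x_j$ is at least $\omega_{ij}$.
\end{lemma}

\begin{proof}
If the types are neither equal nor adjacent, our family of chains is defined at a general point of the diagonal, so $f_e$ is regular there. If the types are equal, the family is defined when $D_{a(i)}$ acquires a double point. Lemma \ref{collision} and Remark \ref{lex} then give order $2\min(e_i,e_j)$. In type $r$ we gain a further $m$, because $\det H^0(L_r|_{D_r})$ pulls back to $L_r\boxtimes\dots\boxtimes L_r$ twisted down by the diagonals.

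Now suppose $i$ has type $a$ and $j$ has type $a+1$. Choose a local coordinate $x$, a trivialization of $N$, and local generators $l_b$ of the $L_b$. Put $\varepsilon=x_j-x_i$. We extend the family across $\varepsilon=0$ in several ways.

For $h\in\{i,j\}$ of type $b$, let $u_h$ generate the summand $\OO/(x-x_h)$ of $T_b$. Present $F_{b+1}$ locally by $l_{b+1}$ and a lift $\tilde u_h$ of $u_h$, and set
$$(x-x_h)\tilde u_h=\beta_hl_{b+1},\qquad\phi_b(l_b)=\alpha_hu_h.$$
Up to sign, $\psi_h=\alpha_h\beta_h$. The relations force
$$\phi_{a+1}(\tilde u_i)=(\beta_i\alpha_j/\varepsilon)\,u_j.$$
So for $r\geq3$, we have a family of chains whenever $\varepsilon$ divides $\beta_i\alpha_j$. For $r=2$, we also need $\varepsilon$ to divide $\beta_j\alpha_i$.

In the following choices, unspecified $\alpha$'s are $1$, while unspecified $\beta$'s and the $\beta'$'s are free parameters. For $r=2$ we take $i$ of type $1$ and $j$ of type $2$.
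$$\begin{array}{c|l|l}
&\text{choice}&\text{lower bound for the order}\\ \hline
r\geq3&\beta_i=\varepsilon\beta_i'&-e_i\\
&\alpha_j=\varepsilon&-e_j-m\delta_{a(j)}\\ \hline
r=2&\beta_i=\varepsilon\beta_i',\ \beta_j=\varepsilon\beta_j'&-e_i-e_j\\
&\alpha_i=\varepsilon,\ \beta_i=\varepsilon\beta_i'&-2e_i\\
&\alpha_j=\varepsilon,\ \beta_j=\varepsilon\beta_j'&-2e_j-m
\end{array}$$

Each family is admissible at a general point of $\varepsilon=0$. Indeed, $L_r\subset V'$ surjects onto $T_r$ unless $j$ has type $r$ and $\alpha_j=\varepsilon$. In that case, the local section $(0,\dots,0,l_{r-1},\tilde u_i)$ of $V'$ maps to $\beta_iu_j\neq0$.

Hence $\sigma_V$ is regular at $\varepsilon=0$ in each family, and so is its coefficient on every monomial in the free parameters. This gives the last column. The term $m$ appears when $l_r$ maps to $\varepsilon u_j$, which changes the trivialization of $\cL$ by $\varepsilon^m$. For each $r$, the largest of the listed bounds is $\omega_{ij}$.
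\end{proof}

\subsection{The inequalities among the exponents}
Put $p_i=e_i/m$. For $0<x\leq n$, let $p_a(x)$ be the $\lceil x\rceil$th smallest of the $p_i$ of type $a$. Put
$$S_a(x)=\int_0^xp_a,\qquad\chi_0=\deg L_r+t\nu+1-g.$$

\begin{lemma}\label{hypotheses}
The functions $p_a$ satisfy \eqref{basic} in the range stated there, and $p_a=O(k^3)$.
\end{lemma}

\begin{proof}
Define
\begin{align*}
\Omega_a(p)=\sum_{a(j)=a}\bigl(2\min(p,p_j)+\delta_a\bigr)&-\sum_{a(j)=a+1}\min(p,p_j+\delta_{a+1})\\
&-\sum_{a(j)=a-1}\min(p+\delta_a,p_j).
\end{align*}
Given $x\in(g,n]$, let $I$ consist of the $g+1$ indices of type $a$ in positions $\lceil x\rceil-g,\dots,\lceil x\rceil$. Put $\epsilon=p_a(x)-p_a(x-g)$.

Fix general values of the $x_j$ with $j\notin I$. By Lemma \ref{orders}, $f_e$ becomes a nonzero regular section of an exterior product of line bundles on $C^I$, of degrees
$$d_i=e_i(2g-2-\nu_a)+m\delta_a(\chi_0+g-1)-\sum_{j\notin I}\omega_{ij}.$$
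The last sum is at least $m\bigl(\Omega_a(p_i)-(g+1)(2p_i+\delta_a)\bigr)$. Therefore
$$d_i/m\leq(4g-\nu_a)p_i+\delta_a(\chi_0+2g)-\Omega_a(p_i).$$
The section vanishes to order at least $m(2p_a(x-g)+\delta_a)$ along the diagonals. By Lemma \ref{pencil}, some $p=p_i$ with $i\in I$ satisfies
\begin{equation}\label{omega}
\Omega_a(p)+\nu_ap\leq\delta_a\chi_0+4g\epsilon.
\end{equation}

For every type $b$ and every $y\in[0,n]$, we have
$$\sum_{a(j)=b}\min(p,p_j)\leq S_b(y)+(n-y)p.$$
This holds for any real $p$. For our $p$, with $b=a$ and $y=x$, the two sides differ by at most $g\epsilon$. It follows that
\begin{align*}
\Omega_a(p)\geq2S_a(x)&-S_{a+1}(y)-S_{a-1}(z)\\
&+(y+z-2x)p+\delta_az-\delta_{a+1}y-2g\epsilon.
\end{align*}
Together with \eqref{omega} and $p\geq0$, this gives \eqref{basic}.

For the size of the exponents, let $a\neq r$, and let $p$ be the largest $p_i$ of type $a$. Fix all the other points. The degree in the remaining variable is nonnegative, so $\Omega_a(p)\leq(2g-\nu_a)p\leq0$. Hence
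$$2S_a(n)-S_{a+1}(n)-S_{a-1}(n)\leq n\qquad(1\leq a<r).$$
Since $S_0(n)=S_r(n)=v/m=O(nk)$, we get $S_a(n)=O(nk)=O(k^3)$ for all $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vanishing}]
Suppose $\lambda_t$ is big and $P(t)\leq-A\log c$. Bigness is preserved when $t$ increases. So we may assume that $t$ is positive and rational, with $|P(t)+A\log c|<1$. For $c\gg0$, the number $t$ is then within a factor of two of $\tau_+$. The preceding results apply, with constants independent of $A$.

In the notation of Section \ref{seq}, the numbers $\chi_{rj},\dots,\chi_{rj+r-1}$ are the Euler characteristics $\chi(L_a\te N^{t-j})$ for $a=r,\dots,1$, computed formally by Riemann--Roch. Thus
$$\Lambda=\sum_{j=0}^{k-1}\chi\bigl(E_0(t-j)|_C\bigr)=\chi(E_0(t))-\chi(E_0(t-k))=n+P(t)+O(1).$$
By Lemma \ref{hypotheses} and Proposition \ref{monotone}, we have $n\leq\Lambda+O(\log k)$. Hence $P(t)\geq-O(\log c)$, which is a contradiction for $A$ large.
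\end{proof}

\section{Summary of results and questions}\label{summary}

In terms of the Hilbert polynomial, we have proved that
$$-O(\log c)\leq P(t_+)\leq O(1)$$
on every surface. Increasing $c$ by one lowers $P$ by one. So for a given large $t$, the range of second Chern classes for which $\lambda_t$ is pseudoeffective is determined apart from $O(\log t)$ values, out of roughly $rH^2t^2/2$. This falls short of the exact answers available for $\PP^2$ and for K3 surfaces.

\begin{question}
Is $P(t_+)$ bounded as $c\to\infty$ on every surface?
\end{question}

It is bounded on $\PP^2$ by \cite{CHW}. In our argument the logarithm enters only through Proposition \ref{monotone}.

\begin{question}
For which surfaces is the edge $\lambda_{t_+}$ exactly a limit of classes of interpolation divisors?
\end{question}

Theorems \ref{existence} and \ref{vanishing} show that interpolation divisors always come within $O(\log c/\sqrt c)$ of it.

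\end{document}
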